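\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title{Simple Maximal Cofinitary Groups\\ and Other Isomorphism Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter{Introduction}

Maximal almost disjoint families are usually obtained from Zorn's lemma, which says little about what they look like. When the family is also required to be a group, there are two things one wants to know: how simply it can be defined, and which group it is. We give a construction that controls both at once.

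\begin{definition}
\begin{enumerate}
\item[(i)] Two elements of $\Sym(\N)$ are \emph{almost disjoint} if they agree at only finitely many points.
\item[(ii)] An action of a group on a countably infinite set is \emph{cofinitary} if every non-identity element fixes only finitely many points. A \emph{cofinitary group} is a subgroup of $\Sym(\N)$ whose natural action is cofinitary.
\item[(iii)] A cofinitary group is \emph{maximal} if no larger subgroup of $\Sym(\N)$ is cofinitary.
\end{enumerate}
\end{definition}

Suppose that $G$ is cofinitary and that every permutation agrees with some member of $G$ at infinitely many points. Then $G$ is maximal as an almost disjoint family of permutations, and hence as a cofinitary group. All groups built here are maximal in this stronger sense.

\section{Definability}

Kastermans \cite{K06} proved that no maximal cofinitary group is $K_\sigma$, and that there is a coanalytic one if $V=L$. He recorded the conjecture that none is Borel. This turned out to be false.

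\begin{theorem}[Horowitz and Shelah \cite{HS}]
There is a Borel maximal cofinitary group.
\end{theorem}

Schrittesser \cite{S} then found an arithmetical example, and Mejak and Schrittesser \cite{MS} an $F_\sigma$ example, which is a free group.

\section{Isomorphism Types}

\begin{question}[\cite{K06}]\label{q}
Which abstract groups are isomorphic to maximal cofinitary groups?
\end{question}

Countable groups are not (Adeleke \cite{A}, Truss \cite{T}), and neither are abelian groups (Blass, see \cite{Sch}). Assuming Martin's axiom, Kastermans constructed a maximal cofinitary group containing a copy of every countable group \cite{K06}, and a locally finite one \cite{K09}.

The definable examples have been much more restricted. Mejak and Schrittesser \cite{MS} pointed out that all of those then known were free products. The following result gave examples that are not, although they still have a free subgroup of finite index.

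\begin{theorem}[Schembecker \cite{Sch}]
The direct product of a finite group and the free group of rank $2^{\aleph_0}$ is isomorphic to an $F_\sigma$ maximal cofinitary group.
\end{theorem}

We prove the following results, all in $\mathsf{ZFC}$.

\begin{theorem}\label{simple}
There is a Borel maximal cofinitary group which is simple and contains a copy of every countable group.
\end{theorem}

As far as we know, no simple maximal cofinitary group, definable or not, had been constructed in $\mathsf{ZFC}$. Theorem \ref{simple} is the case $Q=1$ of the next theorem.

\begin{theorem}\label{monolith}
For every group $Q$ of cardinality at most $2^{\aleph_0}$ there is a maximal cofinitary group $G$ with a normal subgroup $N$ such that
\begin{enumerate}
\item[(i)] $N$ is simple and contains a copy of every countable group,
\item[(ii)] $N$ is contained in every non-trivial normal subgroup of $G$, and
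\item[(iii)] $G/N\cong Q$.
\end{enumerate}
If $Q$ is countable or Polish, then $G$ can be taken to be Borel.
\end{theorem}

Here $Q$ can be recovered from the abstract group $G$. So a classification of maximal cofinitary groups up to isomorphism would include a classification of all groups of cardinality at most the continuum.

A maximal cofinitary group is uncountable, so every finite set is fixed pointwise by one of its non-identity elements. Counting fixed points shows that it has infinitely many conjugacy classes. The number two in the following theorem is therefore optimal.

\begin{theorem}\label{kazhdan}
There is a torsion-free Borel maximal cofinitary group $G$ such that
\begin{enumerate}
\item[(i)] the product of any two non-trivial conjugacy classes contains every non-identity element, and
\item[(ii)] every finite subset of $G$ lies in a subgroup with Kazhdan's property (T).
\end{enumerate}
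In particular $G$ is simple, and is neither a non-trivial amalgamated product nor an HNN extension.
\end{theorem}

These results come from one theorem, in which the abstract group is given in advance.

\begin{definition}
A subgroup $A\le B$ is \emph{fine} if
\begin{enumerate}
\item[(F1)] $A\cap bAb^{-1}=1$ for all $b\in B\setminus A$, and
\item[(F2)] $\{a\in A : bac\in AdA\}$ is finite for all $b,c,d\in B\setminus A$.
\end{enumerate}
\end{definition}

\begin{definition}\label{presentation}
Let $T$ be a partial order in which each element has finitely many predecessors. For each $\tau\in T$ take generators $x_{\tau,n}$ ($n\in\N$) and a set $\mathcal R_\tau$ of words in the generators $x_{\sigma,n}$ with $\sigma\le\tau$. For downward closed $F\subseteq T$ put
\[
G_F=\Big\langle\, x_{\tau,n}\ (\tau\in F,\ n\in\N)\ \Big|\ \bigcup_{\tau\in F}\mathcal R_\tau\Big\rangle ,
\]
and let $A_\tau=G_{\{\sigma:\sigma<\tau\}}$ and $B_\tau=G_{\{\sigma:\sigma\le\tau\}}$.
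\begin{enumerate}
\item[(i)] These data form a \emph{fine presentation} of $G_T$ if each natural map $A_\tau\to B_\tau$ is injective with fine image.
\item[(ii)] $T_0$ is the set of minimal $t\in T$ for which $B_t$ is infinite.
\item[(iii)] The presentation is \emph{Borel} if $T$ is a standard Borel space and the relations $\sigma<\tau$ and $w\in\mathcal R_\tau$ are Borel.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
If $G_T$ is given by a fine presentation with $|T|=|T_0|=2^{\aleph_0}$, then $G_T$ is isomorphic to a maximal cofinitary group. If the presentation is Borel, then $G_T$ is isomorphic to a Borel maximal cofinitary group.
\end{theorem}

The proof uses several ideas of others. Horowitz and Shelah \cite{HS} introduced the plan of reserving almost disjoint sets, one for each permutation $f$, and making a generator agree with $f$ there unless $f$ is already caught. Following a fixed point through a tree of orbits is Kastermans' method for bounding the number of orbits \cite{K06}. Building actions of amalgams from induced orbits is standard in Bass--Serre theory \cite{Se}. Iterating embeddings to reach a simple group goes back to Higman, Neumann and Neumann \cite{HNN}. The word ``fine'' is borrowed from Bowditch \cite{Bo}.

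We do not obtain a criterion that decides Question \ref{q} for every group. In particular, all our groups have non-abelian free subgroups, and we leave the following open.

\begin{question}
Does $\mathsf{ZFC}$ prove that there is a locally finite maximal cofinitary group?
\end{question}

\chapter{Cofinitary Groups}

Sections \ref{basics}--\ref{definability} prove Theorem \ref{main}, and Section \ref{types} derives the other results from it. In the first four sections a fine presentation is fixed.

We use the following notation. The letters $\sigma,\tau$ denote elements of $T$, the letter $t$ an element of $T_0$, and $F$ a finite downward closed subset of $T$. In an induction on $|F|$ the case $F=\emptyset$ is always trivial. For the inductive step we take $\tau$ maximal in $F$ and write
\[
E=F\setminus\{\tau\},\qquad H=G_E,\qquad A=A_\tau,\qquad B=B_\tau .
\]
We then drop the subscript $\tau$ from other symbols as well. ``Almost all'' means all but finitely many.

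\section{Basics}\label{basics}

\begin{lemma}
If $F'\subseteq F$ is downward closed, then $G_{F'}\to G_F$ is injective. If $\tau$ is maximal in $F$, then $G_F=H*_AB$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. The presentation shows that $G_F$ is the pushout of $H\leftarrow A\to B$. The first map is injective by induction and the second by assumption. So $G_F$ is an amalgam and $H$ embeds in it. If $F'\ne F$, we can choose $\tau$ outside $F'$.
\end{proof}

Thus $G_T$ is the directed union of the countable groups $G_F$.

For each $\tau$ choose representatives $b_{\tau,i}$ ($i\in I_\tau$) for the double cosets $A_\tau bA_\tau$ with $b\in B_\tau\setminus A_\tau$, where $I_\tau$ is an initial segment of $\N$. By (F1), each element of $B_\tau\setminus A_\tau$ is uniquely of the form $ab_{\tau,i}a'$ with $a,a'\in A_\tau$. For $t\in T_0$ we have $A_t=1$ and $I_t=\N$.

\begin{definition}
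A \emph{string} is a finite sequence $v=(\tau_1,i_1)\cdots(\tau_l,i_l)$ with $i_j\in I_{\tau_j}$. It is \emph{over} $F$ if all $\tau_j\in F$. Its \emph{value} is
\[
[v]=b_{\tau_l,i_l}\cdots b_{\tau_1,i_1}.
\]
It is \emph{reduced} if there are no $j<k$ such that $\tau_j=\tau_k$ and $\tau_p<\tau_j$ for all $p$ with $j<p<k$.
\end{definition}

Note that being reduced does not depend on the numbers $i_j$.

\begin{lemma}\label{normal}
Each element of $G_F$ is the value of exactly one reduced string over $F$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. Each element of $H*_AB$ is a product $h_nc_n\cdots h_1c_1h_0$ with $c_j\in B\setminus A$, $h_j\in H$, and $h_j\notin A$ for $0<j<n$. Such a product is outside $H$ if $n\ge1$. By absorbing elements of $A$ into the $h_j$ we get an expression
\begin{equation}\label{form}
h_nb_{i_n}\cdots h_1b_{i_1}h_0,\qquad h_j\notin A\text{ for }0<j<n.
\end{equation}

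This expression is unique. To see this, compare it with a second, primed expression for the same element. If one of $n,n'$ is $0$, then so is the other. Otherwise multiply the second expression by the inverse of the first. The result can be trivial only if both $a=h_0'h_0^{-1}$ and $b_{i_1'}ab_{i_1}^{-1}$ belong to $A$. Then $i_1=i_1'$, and $a=1$ by (F1). Cancel and continue.

By induction, each $h_j$ is the value of a unique reduced string $v_j$ over $E$, and $h_j\in A$ if and only if $v_j$ is over $\{\sigma:\sigma<\tau\}$. Since $\tau$ is maximal in $F$, the strings
\begin{equation}\label{split}
v_0\,(\tau,i_1)\,v_1\cdots(\tau,i_n)\,v_n
\end{equation}
that come from expressions \eqref{form} are exactly the reduced strings over $F$.
\end{proof}

\section{Cofinitary Actions}

Let $\Omega$ be a countably infinite set. We describe a way of extending an action of $A_\tau$ on $\Omega$ to $B_\tau$, and then give a condition under which the resulting actions are cofinitary.

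\begin{definition}
Suppose that $A_\tau$ acts on $\Omega$. A \emph{graft} for $\tau$ consists of an injection $\rho_\tau:I_\tau\times\Omega\to\Omega$ and an $A_\tau$-invariant set $Y_\tau\subseteq\Omega$ such that
\[
(a,i,y)\mapsto a\rho_\tau(i,y)
\]
is a bijection from $A_\tau\times I_\tau\times Y_\tau$ onto $\Omega\setminus Y_\tau$. The points $\rho_\tau(i,y)$ with $y\in Y_\tau$ are the \emph{heads} of the graft.
\end{definition}

Each point of the induced $B$-set $B\times_AY$ is uniquely of the form $y$ or $ab_iy$, with $a\in A$ and $y\in Y$. So a graft identifies $B\times_AY$ with $\Omega$ as an $A$-set. This extends the action of $A$ on $\Omega$ to an action of $B$ in which
\begin{equation}\label{graft}
b_iy=\rho(i,y)\ \text{ for }y\in Y,\qquad cY\cap Y=\emptyset\ \text{ for }c\in B\setminus A .
\end{equation}

\begin{definition}
\begin{enumerate}
\item[(i)] An action of $G_F$ on $\Omega$ is \emph{grafted} if, for each $\tau\in F$, the action of $B_\tau$ comes from a graft $(\rho_\tau,Y_\tau)$ in this way, and the sets $\ran\rho_\tau$ have pairwise finite intersections. We put $R_F=\bigcup_{\tau\in F}\ran\rho_\tau$.
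\item[(ii)] The \emph{path} of a string $(\tau_1,i_1)\cdots(\tau_l,i_l)$ from $y_0$ is given by $y_j=b_{\tau_j,i_j}y_{j-1}$. The string is \emph{readable} at $y_0$ if $y_{j-1}\in Y_{\tau_j}$ for all $j$. In that case $y_j=\rho_{\tau_j}(i_j,y_{j-1})$.
\end{enumerate}
\end{definition}

A string that is readable somewhere is reduced. Indeed, if $j<k$ witness that it is not reduced, then $y_{k-1}$ is in the $A_{\tau_j}$-orbit of the head $y_j$, and so is not in $Y_{\tau_k}$.

\subsection{Orbits}

\begin{lemma}\label{orbits}
For a grafted action of $G_F$ there is a cofinite subset $Z_F$ of $\Omega\setminus R_F$ such that
\begin{enumerate}
\item[(i)] the points of $Z_F$ have trivial stabilizers and lie in distinct $G_F$-orbits, and
\item[(ii)] every reduced string over $F$ is readable at every point of $Z_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|F|$, with $Z_\emptyset=\Omega$. In the inductive step ``head'' refers to the graft for $\tau$.

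Almost all heads belong to $Z_E$, because $\ran\rho\cap R_E$ is finite. Call an $H$-orbit \emph{bad} if it contains a head outside $Z_E$. Call a head \emph{bad} if it lies in a bad orbit, and \emph{good} otherwise. An $H$-orbit has at most one point in $Z_E$, so there are only finitely many bad heads.

A good head $r$ belongs to $Z_E$ and is the only head in $Hr$. Hence $Hr\setminus Y=Ar$. Since $r$ has trivial stabilizer in $H$, we get
\begin{equation}\label{pingpong}
hr\in Y\quad\text{for every good head $r$ and every }h\in H\setminus A.
\end{equation}

For $r\in Z_E$ and a head $r'=\rho(i,y)$, write $r\prec r'$ if $y\in Hr$. A head has at most one $\prec$-predecessor, and a point that is not a head has none. So each head can be reached by a $\prec$-chain from at most one point that is not a head.

Let $Z_F$ consist of those $r\in Z_E\setminus\ran\rho$ which are not in a bad orbit and from which no bad head can be reached by a $\prec$-chain. This is a cofinite subset of $\Omega\setminus R_F$. For $r\in Z_F$ the orbit $Hr$ contains no head, so $Hr\subseteq Y$.

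Let $r_0\in Z_F$, and write a given reduced string $v$ as in \eqref{split}, with $h_j=[v_j]$. Then $v_0$ is readable at $r_0$, and $h_0r_0\in Y$. The point $r_1=\rho(i_1,h_0r_0)$ is a good head, since $r_0\prec r_1$. So $v_1$ is readable at $r_1$, and if $n>1$ then $h_1r_1\in Y$ by \eqref{pingpong}. Continuing, we obtain good heads $r_1\prec\dots\prec r_n$ and find that $v$ is readable at $r_0$. This proves (ii).

If $n\ge1$, then the $H$-orbit of $[v]r_0$ contains the head $r_n$, so $[v]r_0\notin Z_F$. Thus an element of $G_F$ that takes $r_0$ into $Z_F$ belongs to $H$, and (i) follows from the inductive hypothesis.
\end{proof}

\subsection{Fixed Points}

\begin{lemma}\label{fixed}
A grafted action of $G_F$ is cofinitary if it satisfies the following condition.
\begin{enumerate}
\item[(C)] Each non-empty string $v$ over $F$ is readable at only finitely many fixed points of $[v]$.
\end{enumerate}
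\end{lemma}

\begin{proof}
We use induction on $|F|$ and keep the notation of the last proof. Let $1\ne g\in G_F$. If $g$ is conjugate into $H$, the inductive hypothesis applies. If $g\in B$ fixes a point $by$ with $b\in B$ and $y\in Y$, then $b^{-1}gb\in A$ by \eqref{graft}, so $g$ is conjugate into $H$. After conjugating, we may therefore assume that
\[
g=h_nc_n\cdots h_1c_1,\qquad n\ge1,\quad h_j\in H\setminus A,\quad c_j=a_jb_{i_j}a_j',
\]
where $a_j,a'_j\in A$. A fixed point $z_1$ of $g$ gives points
\[
z_j'=c_jz_j,\qquad z_{j+1}=h_jz_j',
\]
with indices taken modulo $n$. Any one of these points determines $z_1$. For $z\notin Y$, let $\hat z$ be the head in $Az$.

Call the fixed point \emph{forward} if all $z_j$ are in $Y$ and all the heads $\hat z_j'$ are good. Call it \emph{backward} if all $z_j'$ are in $Y$ and all the heads $\hat z_j$ are good.

\medskip
\emph{Case 1: forward and backward fixed points.}
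Let $v_j$ be the reduced string over $E$ with value $a_{j+1}'h_ja_j$. For a forward fixed point put $r_j=\hat z_j'=\rho(i_j,a_j'z_j)$. As $r_j\in Z_E$, the string $v_j$ is readable at $r_j$, and its path ends at $a_{j+1}'z_{j+1}\in Y$. Hence
\[
v_1\,(\tau,i_2)\,v_2\cdots(\tau,i_n)\,v_n\,(\tau,i_1)
\]
is readable at $r_1$, and its path returns to $r_1$. This string does not depend on the fixed point, and $r_1$ determines $z_1$. By (C) there are only finitely many forward fixed points. Reversing the cycle gives the same for backward ones.

\medskip
\emph{Case 2: all other fixed points.}
Let $D$ be the set of heads from which a bad head can be reached in at most $n$ steps of $\prec$, including the bad heads themselves. Predecessors are unique, so $D$ is finite.

Suppose that $z_j'\notin Y$. If $\hat z_j'$ is good, then $z_{j+1}\in Y$ by \eqref{pingpong}. It follows that $z_{j+1}'\notin Y$ and $\hat z_j'\prec\hat z_{j+1}'$. Repeat this step. Since the fixed point is not forward, we meet a bad head within $n$ steps. So $\hat z_j'\in D$. Symmetrically, $\hat z_j\in D$ whenever $z_j\notin Y$.

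If $z_1\in Y$, then $\hat z_1'=\rho(i_1,a_1'z_1)\in D$ leaves finitely many choices for $z_1$. The case $z_1'\in Y$ is the same, with $c_1^{-1}$ in place of $c_1$. In the remaining case
\[
z_1=ab_iy,\qquad z_1'=a'b_{i'}y',
\]
where $a,a'\in A$, $y,y'\in Y$, and $\rho(i,y),\rho(i',y')\in D$. There are finitely many choices for $i,y,i',y'$. The element $(a'b_{i'})^{-1}c_1ab_i$ takes $y$ to $y'$, so it is in $A$ by \eqref{graft}. Thus $c_1ab_i\in Ab_{i'}A$, and (F2) leaves finitely many choices for $a$.
\end{proof}

\section{A Maximal Cofinitary Action}\label{maximal}

We now assume $|T|=|T_0|=2^{\aleph_0}$ and prove the first assertion of Theorem \ref{main}.

Let $\Omega$ be the set of non-empty finite sequences of pairs $(s,i)$, where $s$ is a finite binary sequence and $i\in\N$. Write $y\sqsubseteq z$ if $y$ is an initial segment of $z$, possibly equal to $z$. Fix
\begin{itemize}
\item an injection $\#:\N\times\Omega\to\N$,
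\item a bijection $\tau\mapsto\gamma_\tau$ from $T$ onto $2^\N$, and
\item a bijection $t\mapsto f_t$ from $T_0$ onto $\Sym(\Omega)$.
\end{itemize}
Let $\varphi_t(m)$ be the initial segment of $f_t(m)$ of length one.

A value $\rho_\tau(i,y)$ will normally be $y$ followed by one more entry, which records $i$ and a part of $\gamma_\tau$. Steps of this kind cannot form a closed path. To obtain maximality we also allow some steps from $f_t(m)$ to $m$, where $m$ lies in a set reserved for $t$.

\subsection{Reserved Sets}

\begin{lemma}\label{reserved}
There are infinite sets $S_t\subseteq\{\langle(\gamma_t\restrict n,0)\rangle:n\in\N\}$, for $t\in T_0$, with the following properties.
\begin{enumerate}
\item[(S1)] For each $y\in\Omega$ the set
\[
N_t(y)=\{\lh(s): y^\frown(s,i)\sqsubseteq f_t(m)\text{ for some }i\in\N\text{ and }m\in S_t\}
\]
has asymptotic density zero.
\item[(S2)] Consider the length of $f_t(m)$ and, for fixed $j$ and $k$, the number $i$ and the bit $s(k)$ in the $j$-th entry $(s,i)$ of $f_t(m)$. If one of these takes some value for infinitely many $m\in S_t$, then it takes that value for almost all $m\in S_t$.
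\item[(S3)] If $m\in S_t$ and $\varphi_t(m)\in S_t$, then $\varphi_t(m)=m$.
\item[(S4)] Write $t\to t'$ if $t\ne t'$ and $S_{t'}\cap\varphi_t[S_t]$ is infinite. The relation $\to$ has no cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a function from an infinite subset of $\Omega$ to $\N$. If $\psi$ has an infinite fiber, pass to the first such fiber. Otherwise pick $m_0,m_1,\dots$ with $\psi(m_{k+1})>2\psi(m_k)$. In this way $\psi$ becomes constant, or injective with range of density zero.

For each $t$, start with the set $\{\langle(\gamma_t\restrict n,0)\rangle:n\in\N\}$ and apply this step successively to the countably many functions of $m$ that occur in (S1) and (S2), and to $\varphi_t$. Here we code values as natural numbers where necessary, and use a default value where a function is undefined. A diagonal subset of the resulting decreasing sequence satisfies (S1) and (S2). After removing finitely many points, $\varphi_t$ is constant or injective on it.

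If $\varphi_t$ is constant, remove its value. If it is injective, select points one at a time, each time discarding the image and the preimage of the selected point if they differ from it. This gives (S3). Properties (S1)--(S3) pass to infinite subsets.

For the sets obtained so far, $t\to t'$ implies by (S2) that $\gamma_{t'}$ is the limit of the binary sequences in the first entries of the $f_t(m)$. So $\to$ is a partial function, and its cycles are pairwise disjoint. In each cycle take the arrow $t\to t'$ for which $\gamma_{t'}$ is lexicographically least. Split $S_{t'}\cap\varphi_t[S_t]$ into infinite sets $X_0$ and $X_1$ by taking alternate elements. Replace $S_{t'}$ by $X_0$, and $S_t$ by $S_t\cap\varphi_t^{-1}[X_1]$. This removes an arrow from every cycle and creates no new arrows.
\end{proof}

Call $n$ \emph{admissible} for $(\tau,i,y)$ if $n\ge\#(i,y)$ and $n\notin N_t(y)$ for all $t\in T_0$ with $t\le\tau$. For such $n$, call
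\[
y^\frown(\gamma_\tau\restrict n,i)
\]
a \emph{$\tau$-candidate} for $(i,y)$. We need three facts about candidates.
\begin{enumerate}
\item[(P1)] There are infinitely many $\tau$-candidates for each $(i,y)$.
\item[(P2)] If $r$ is a $\tau$-candidate, $t\le\tau$ and $m\in S_t$, then $r\not\sqsubseteq f_t(m)$.
\item[(P3)] If $\sigma\ne\tau$, then only finitely many points are both $\sigma$-candidates and $\tau$-candidates.
\end{enumerate}
The first follows from (S1), and the second from the definition of $N_t(y)$. For the third, $\gamma_\sigma\restrict n=\gamma_\tau\restrict n$ bounds $n$, and hence bounds $\#(i,y)$.

Let $\bar\rho_\tau(i,y)$ be the $\tau$-candidate for $(i,y)$ with least $n$. For a string $v=(\tau_1,i_1)\cdots(\tau_l,i_l)$ define $\bar\rho_v(y_0)=y_l$, where $y_j=\bar\rho_{\tau_j}(i_j,y_{j-1})$.

\begin{definition}
An element $t\in T_0$ is \emph{caught} if there is a reduced string $v$, possibly empty, such that $f_t(m)=\bar\rho_v(m)$ for infinitely many $m\in S_t$.
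\end{definition}

This definition does not refer to the action, which we construct next.

\subsection{The Grafts}

We define the grafts by recursion on $\tau$. Each value of $\rho_\tau$ will be a $\tau$-candidate for its argument, except that an uncaught $t$ will also have values $\rho_t(0,f_t(m))=m$ with $m\in S_t$. These exceptional values are called \emph{special}. The sets $S_t$ have pairwise finite intersections and contain no candidates. Together with (P3), this shows that the sets $\ran\rho_\tau$ have pairwise finite intersections.

\medskip
\emph{Case 1: $\tau$ is not an uncaught element of $T_0$.}
Let $F=\{\sigma:\sigma<\tau\}$. We already have a grafted action of $A_\tau=G_F$. By (P3) and Lemma \ref{orbits}, almost all $\tau$-candidates are in $Z_F$. Let $\rho_\tau(i,y)$ be the first $\tau$-candidate for $(i,y)$ that lies in $Z_F$. Then $\rho_\tau$ agrees with $\bar\rho_\tau$ at almost all arguments, and its values have trivial stabilizers and lie in distinct $A_\tau$-orbits.

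Let $r=\rho_\tau(i,y)$. We claim that every point of $A_\tau r$ extends $r$. By Lemmas \ref{normal} and \ref{orbits}, such a point is the end of the path of a string over $F$ that is readable at $r$. By (P2), no special step belonging to $F$ starts at an extension of $r$. So each step of this path appends an entry, which proves the claim.

We can therefore define $Y_\tau$ by recursion on length:
\[
z\notin Y_\tau\iff z\in A_\tau\rho_\tau(i,y)\text{ for some }i\in I_\tau\text{ and }y\in Y_\tau .
\]
Then $(\rho_\tau,Y_\tau)$ is a graft.

\medskip
\emph{Case 2: $\tau=t\in T_0$ is not caught.}
The set $S_t'=\{m\in S_t:f_t(m)\ne m\}$ is infinite, since the empty string does not catch $t$. For $m\in S_t'$ and $i\in\N$ put
\[
\rho_t(0,f_t(m))=m,\qquad \rho_t(i+1,f_t(m))=\bar\rho_t(i,f_t(m)).
\]
At all other arguments let $\rho_t$ agree with $\bar\rho_t$. (In this case the shifted values are candidates for $(i,f_t(m))$ rather than for their own arguments.) The map $\rho_t$ is injective, and by (P2) and (S3) no $f_t(m)$ with $m\in S_t'$ is in its range.

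Let the points of length one outside $Y_t$ be those of $S_t'$. By recursion on length, put a longer point $z$ outside $Y_t$ if and only if $z=\rho_t(i,y)$ for some $y\in Y_t$. Then $f_t[S_t']\subseteq Y_t$, so $(\rho_t,Y_t)$ is a graft.

\medskip
This defines an action of $G_T$ on $\Omega$ whose restriction to each $G_F$ is grafted. For each $\tau$, with finitely many exceptions $(i,y)\in I_\tau\times\Omega$, we have the following.
\begin{enumerate}
\item[(R1)] If $\rho_\tau(i,y)$ is not special, then it equals $\bar\rho_\tau(i',y)$ for some $i'\in\{i,i-1\}\cap I_\tau$.
\item[(R2)] $\bar\rho_\tau(i,y)$ equals $\rho_\tau(i',y)$ for some $i'\in\{i,i+1\}\cap I_\tau$.
\end{enumerate}
The shift in Case 2 is there to secure (R2): inserting a special value does not remove any other value.

\subsection{The Action is Cofinitary and Maximal}

\begin{lemma}
The action of $G_T$ is cofinitary. In particular it is faithful.
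\end{lemma}

\begin{proof}
By Lemma \ref{fixed} it is enough to check (C). Suppose that a non-empty string $v$ is readable at infinitely many fixed points of $[v]$. This gives infinitely many closed paths, and they are pairwise different at each position. Each has a special step, because all other steps increase length.

Pass to an infinite family of these paths in which the special steps occur at the same positions. By (R1) we may also assume that every other step has the form $y\mapsto\bar\rho_\tau(i',y)$, with $\tau$ and $i'$ depending only on its position.

Let the special steps belong to $t_0,\dots,t_{k-1}$, in cyclic order, and let them end at $m_0,\dots,m_{k-1}$. There are strings $u_j$, the same for all the paths, such that
\[
f_{t_{j+1}}(m_{j+1})=\bar\rho_{u_j}(m_j),
\]
with indices modulo $k$. Each $u_j$ is reduced, because it differs from a readable string only in its numbers $i$.

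In particular $\varphi_{t_{j+1}}(m_{j+1})=m_j$. Since $m_j$ takes infinitely many values, either $t_{j+1}=t_j$ or $t_{j+1}\to t_j$. By (S4) all $t_j$ are equal to a single $t$, and then by (S3) all $m_j$ on a given path are equal. So $f_t(m_0)=\bar\rho_{u_0}(m_0)$ for infinitely many $m_0\in S_t$, which means that $t$ is caught. But a caught element has no special values.
\end{proof}

\begin{lemma}\label{hit}
Every $f\in\Sym(\Omega)$ agrees with some element of $G_T$ at infinitely many points.
\end{lemma}

\begin{proof}
Let $f=f_t$. If $t$ is not caught, then $b_{t,0}f(m)=m$ for all $m\in S_t'$, so $b_{t,0}^{-1}$ is as required.

Suppose that $t$ is caught by $v$, and choose $F$ such that $v$ is over $F$. The points of length one in $R_F$ lie in the finitely many sets $S_{t'}$ with $t'\in F$ uncaught, and each such $t'$ differs from $t$. So almost all $m\in S_t$ belong to $Z_F$.

Consider the infinitely many $m\in S_t\cap Z_F$ with $f(m)=\bar\rho_v(m)$. By (R2), for almost all of them each step $y\mapsto\bar\rho_\tau(i,y)$ in the computation of $\bar\rho_v(m)$ is also a step $y\mapsto\rho_\tau(i',y)$ with $i'\in\{i,i+1\}$. For infinitely many $m$ the numbers $i'$ are the same. They give a reduced string $v'$ over $F$. By Lemma \ref{orbits} it is readable at each of these $m$, so $[v']m=\bar\rho_v(m)=f(m)$.
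\end{proof}

After identifying $\Omega$ with $\N$, these two lemmas give the first assertion of Theorem \ref{main}.

\section{Definability}\label{definability}

Now suppose that the presentation is Borel. We use standard results from \cite{Ke}.

By the Lusin--Novikov theorem the finite set of predecessors of $\tau$ is a Borel function of $\tau$. A word is trivial in $G_F$ if and only if it is a product of conjugates of relators and their inverses. For each $F$ this is a countable disjunction, so the word problem is Borel uniformly in $F$. In particular $T_0$ is Borel, and the bijections $\tau\mapsto\gamma_\tau$ and $t\mapsto f_t$ can be taken to be Borel isomorphisms.

Order each finite subset of $T$ by the codes $\gamma_\tau$, and fix an enumeration of $\Omega$. Make every choice in the preceding sections by taking the first possibility. This applies to the words representing the $b_{\tau,i}$, to the maximal element used in defining $Z_F$, and to the choices in Lemma \ref{reserved}. With two exceptions, the definitions then quantify only over countable sets, and so are Borel in their parameters.

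The first exception is the relation $\to$ in the proof of Lemma \ref{reserved}. It is a partial function with Borel graph. By the Lusin--Souslin theorem, which says that injective Borel images of Borel sets are Borel, its domain is Borel. So the cycle through $t$, if there is one, is a Borel function of $t$.

The second exception is the property of being caught. The set of pairs $(t,v)$ such that $v$ catches $t$ is Borel, and we claim that $t$ determines $v$. Indeed, (S2) determines the length of $v$ and its numbers $i_j$. As $m$ varies, the bound $n\ge\#(i,y)$ makes the lengths of the binary sequences in each appended entry of $\bar\rho_v(m)$ tend to infinity. So (S2) also determines each $\gamma_{\tau_j}$. By the Lusin--Souslin theorem, the set of caught $t$ is Borel.

Induction on the number of predecessors now shows that $\rho_\tau$, $Y_\tau$ and the permutations given by the $x_{\tau,n}$ are Borel functions of $\tau$. Hence the image $G$ of $G_T$ in $\Sym(\Omega)$ is analytic.

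We finish with an observation of Blass (see \cite{K06}). By Lemma \ref{hit} and cofinitarity, $f\notin G$ if and only if some $g\in G$ with $g\ne f$ agrees with $f$ at infinitely many points. So the complement of $G$ is analytic too, and $G$ is Borel by Souslin's theorem. This completes the proof of Theorem \ref{main}. \qed

\section{Isomorphism Types}\label{types}

\subsection{Products of Conjugates}

\begin{lemma}\label{pants}
Let $u_1,u_2,u_3$ be elements of infinite order in a group $A$. Then $A$ is a fine subgroup of
\[
B=\langle A,p,q\mid u_3=pu_1p^{-1}\,qu_2q^{-1}\rangle .
\]
If $A$ is torsion-free, then so is $B$.
\end{lemma}

\begin{proof}
Let $P$ be the free group on $x_1,x_2$, and put $x_3=x_1x_2$. Then $B$ is the fundamental group of a graph of groups with two vertex groups, $A$ and $P$, and three edges joining them. The $k$-th edge identifies $x_k$ with $u_k$. So $A$ embeds in $B$, and $B$ is torsion-free if $A$ is \cite{Se}. The Bass--Serre tree of $B$ is bipartite, with $A$-vertices and $P$-vertices. Let $o$ be the $A$-vertex with stabilizer $A$.

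The edges at a $P$-vertex correspond equivariantly to the translates of the axes of $x_1,x_2,x_3$ in the Cayley tree of $P$. Call these translates \emph{lines}. An edge of the Cayley tree with label $x_k$ lies on exactly two lines, one for $x_k$ and one for $x_3$. The labels alternate along a line for $x_3$, so distinct lines share at most one edge. A non-identity element of $P$ preserves at most one line, namely its own axis. It follows that
\begin{enumerate}
\item[($*$)] a segment of the Bass--Serre tree with a $P$-vertex in its interior has trivial pointwise stabilizer.
\end{enumerate}
This gives (F1).

For (F2), fix $b,c,d\in B\setminus A$, and put $o_0=o$ and $o_1=b^{-1}o$. If $a\in A$ and $bac\in AdA$, put $o_2=aco$. By (F1), $o_2$ determines $a$. The pair $(o_0,o_2)$ is in the $B$-orbit of $(o,co)$, and $(o_1,o_2)$ is in the $B$-orbit of $(o,do)$. So if $o_2$ and $o_2'$ arise in this way, then for $k=0,1$ there is $g_k\in B$ that fixes $o_k$ and takes $o_2$ to $o_2'$.

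The median of $o_0,o_1,o_2$ lies on the finite segment $[o_0,o_1]$. So it is enough to count the vertices $o_2$ with a given median $e$. For two such vertices, $g_k$ fixes $[o_k,e]$ pointwise. If one of these two segments has length at least two, then $o_2=o_2'$ by ($*$).

Otherwise $e$ is a $P$-vertex adjacent to both $o_0$ and $o_1$. Let $\ell_0,\ell_1,\ell$ be the three distinct lines corresponding to the edges from $e$ towards $o_0,o_1,o_2$. By ($*$) again, $\ell$ determines $o_2$. The elements $g_0$ show that all possible $\ell$ lie in one orbit of the cyclic stabilizer $\langle g\rangle$ of $\ell_0$. The elements $g_1$ show that they all have the same distance from $\ell_1$ in the Cayley tree.

The nearest point projections of $\ell$ and $\ell_1$ to $\ell_0$ are bounded, and $g$ translates $\ell_0$. So the distance between $g^n\ell$ and $\ell_1$ tends to infinity with $|n|$. Hence only finitely many $\ell$ are possible.
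\end{proof}

\subsection{A Simple Subgroup With a Prescribed Quotient}

\begin{proof}[Proof of Theorems \ref{simple} and \ref{monolith}]
We build a fine presentation in levels $T_0,T_1,\dots$, together with a homomorphism $\pi$ onto $Q$. Generators $x_{\tau,n}$ that are not needed are made trivial by relators.

The elements of $T_0$ are minimal and of two kinds. For each $z\in Q$ there is one element whose group is infinite cyclic, and $\pi$ sends its generator to $z$. For each group structure on $\N$ that has an element of infinite order there is one element with that group, and $\pi$ is trivial on it. There are continuum many elements of the second kind, and every countable group embeds in one of their groups.

An element of $T_{n+1}$ is a tuple $\tau=(F,u_1,u_2,u_3)$. Here $F$ is a finite downward closed subset of $T_0\cup\dots\cup T_n$ that meets $T_n$, and the $u_k$ are words representing elements of infinite order in $G_F\cap\ker\pi$. The predecessors of $\tau$ are the members of $F$, and $B_\tau$ is the extension of $G_F$ given by Lemma \ref{pants}. Extend $\pi$ by sending the new generators $p,q$ to $1$. This respects the new relation.

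Let $T=\bigcup_nT_n$. This is a fine presentation with $|T|=|T_0|=2^{\aleph_0}$. It is Borel if $Q$ is countable or Polish, because the order of a word and its image under $\pi$ are Borel functions of the word. By Theorem \ref{main} it remains to check the algebraic assertions for $G=G_T$ and $N=\ker\pi$.

Clearly $G/N\cong Q$, and $N$ contains a copy of every countable group. By construction, if $u,u'\in N$ have infinite order, then $u'$ is a product of two $N$-conjugates of $u$.

Let $L\ne1$ be a subgroup of $G$ normalized by $N$. We show that $N\le L$, which proves both that $N$ is simple and that (ii) holds. Take $1\ne g\in L$ and $1\ne h\in N$, and choose $F$ with $g,h\in G_F$. Take $t\in T_0\setminus F$ of the second kind, and $x\in B_t$ of infinite order. Since $G_{F\cup\{t\}}=G_F*B_t$, the elements
\[
u=gxg^{-1}x^{-1},\qquad hx,\qquad x^{-1}
\]
all have infinite order. They belong to $N$, and $u\in L$. So $hx$ and $x^{-1}$ belong to $L$, and therefore $h\in L$.
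\end{proof}

\subsection{A Torsion-Free Example}

We use three results of Osin. In each, the ambient group is finitely generated, torsion-free, and hyperbolic relative to a subgroup $A$.
\begin{enumerate}
\item[(O1)] \cite[Theorem 2.4]{O10} Let $L$ be such a group, and let $a_1,\dots,a_m\in L$. Suppose that $K\le L$ contains two non-commensurable elements, not conjugate into $A$, whose maximal virtually cyclic overgroups intersect trivially. Then there is an epimorphism $\eta$ from $L$ onto a torsion-free group hyperbolic relative to $\eta(A)$, such that $\eta$ is injective on $A$ and all $\eta(a_j)\in\eta(K)$.
\item[(O2)] \cite[Proposition 2.36]{O06} The subgroup $A$ satisfies (F1).
\item[(O3)] \cite[Lemma 2.27]{O06} Fix a finite generating set $X$, and form the Cayley graph with respect to $X\sqcup(A\setminus\{1\})$. Call an $A$-edge of a cycle isolated if no other $A$-edge of the cycle lies in the same left coset of $A$. For each $l$, only finitely many elements of $A$ label isolated edges in cycles of length at most $l$.
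\end{enumerate}

\begin{lemma}\label{T}
Every finitely generated torsion-free group $A$ is a fine subgroup of a finitely generated torsion-free group with property (T).
\end{lemma}

\begin{proof}
Let $K$ be a non-elementary torsion-free hyperbolic group with property (T), such as a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. Apply (O1) to $L=A*K$, with the $a_j$ generating $A$. The resulting group $B$ is a quotient of $K$, so it has property (T). Condition (F1) is (O2).

For (F2), fix $X$-words for $b,c,d\in B\setminus A$. An equation $bac=a'da''$ with $a,a',a''\in A$ and $a\ne1$ gives a cycle of bounded length. Its edge labeled $a$ lies in the coset $bA$, and its other $A$-edges lie in $A$ and $bacA$. Both of these differ from $bA$, so (O3) leaves finitely many possibilities for $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kazhdan}]
Let $T_0=2^\N$, with $B_t=\Z$ for all $t$. Given $T_0,\dots,T_n$, consider each finite downward closed $F$ that meets $T_n$. Put into $T_{n+1}$ the following elements, each having $F$ as its set of predecessors:
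\begin{itemize}
\item for each triple of words that are non-trivial in $G_F$, one element whose group is given by Lemma \ref{pants};
\item one further element whose group is given by Lemma \ref{T}.
\end{itemize}
By induction all $G_F$ are finitely generated and torsion-free, so both lemmas apply.

Up to renaming the members of $F$, only countably many presentations of groups $G_F$ occur at each level. So we can fix one extension from Lemma \ref{T} for each of them, and the presentation is Borel. Theorem \ref{main} realizes $G_T$ as a Borel maximal cofinitary group, and (i) and (ii) hold by construction.

Simplicity follows from (i). A group with property (T) that acts on a tree without inversions fixes a vertex \cite{W}. So by (ii), every element of $G_T$ fixes a vertex in any such action. This is false for the action of a non-trivial amalgamated product or an HNN extension on its Bass--Serre tree.
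\end{proof}

\chapter*{Abstract}

We construct a Borel maximal cofinitary group that is simple and contains a copy of every countable group. More generally, every group of cardinality at most the continuum is the quotient of a maximal cofinitary group by its least non-trivial normal subgroup. There is also a torsion-free Borel maximal cofinitary group that is a directed union of Kazhdan groups and in which the product of any two non-trivial conjugacy classes contains every non-identity element. These results follow from one theorem of $\mathsf{ZFC}$, which realizes a large class of iterated amalgams as maximal cofinitary groups.

\end{document}
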